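\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\title[A short proof of a weighted estimate in dimension two]{A short proof of the weighted estimate for two dimensional Schr\"odinger operators with a resonance of the first kind at zero energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=-\Delta+V$ on $\R^2$ have an s-wave resonance $\psi$ at zero and no other threshold obstruction. We give a short proof of Toprak's estimate
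$$
\Big\|w^{-1}\Big(e^{itH}P_{ac}f-\frac1t Ff\Big)\Big\|_\infty\le \frac{C}{|t|\log^2|t|}\,\|wf\|_1,\qquad |t|>2,
$$
where $w(x)=\log^2(2+|x|)$ and $F$ is a multiple of $\psi\otimes\psi$. All energies are treated by a Neumann series in a weighted Wiener algebra, and no earlier dispersive estimate for $H$ is used. The proof needs only $|V(x)|\les\la x\ra^{-2-}$, and with power weights it gains a power of $t$.
\end{abstract}

\maketitle

\section{Introduction}

In the plane, the free Schr\"odinger group $e^{-it\Delta}$ is convolution with
$$
k_t(x)=\frac{i}{4\pi t}\,e^{-i|x|^2/4t}.
$$
Since $|e^{is}-1|\le 2|s|^\delta$ for $0\le\delta\le1$, we have
\begin{equation}\label{free}
\Big|k_t(x)-\frac{i}{4\pi t}\Big|\les \frac{|x|^{2\delta}}{|t|^{1+\delta}} .
\end{equation}
Thus the leading part of the free evolution is $1/t$ times a rank one operator built from the constant function, which is a bounded solution of $\Delta\psi=0$. This paper concerns the same phenomenon for $e^{itH}P_{ac}$. Here $H=-\Delta+V$ with $V$ real, and $P_{ac}$ projects onto the absolutely continuous subspace of $H$.

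We use the standard terminology for distributional solutions of $H\psi=0$. A bounded solution that lies in no $L^p$ with $p<\infty$ is an \emph{s-wave resonance}. A solution that lies in $L^p$ for all $2<p\le\infty$, but not in $L^2$, is a \emph{p-wave resonance}. Zero is a \emph{resonance of the first kind} if $H$ has an s-wave resonance, has no p-wave resonance, and does not have zero as an eigenvalue. In that case exactly one bounded solution tends to $1$ at infinity, and it is real (Lemma~\ref{lem:zero}). We call it $\psi$.

\begin{theorem}\label{main}
Suppose that $|V(x)|\les\la x\ra^{-2\beta}$ with $\beta>1$, and that zero is a resonance of the first kind. Put $w(x)=\log^2(2+|x|)$ and $Ff=\frac{i}{4\pi}\psi\int\psi f$. Then for $|t|>2$,
$$
\Big\|w^{-1}\Big(e^{itH}P_{ac}f-\frac1t Ff\Big)\Big\|_{L^\infty(\R^2)}\le \frac{C}{|t|\log^2|t|}\,\|wf\|_{L^1(\R^2)} .
$$
\end{theorem}

This is the main theorem of Toprak \cite{Top}, under a weaker hypothesis on $V$. The 2015 preprint of \cite{Top} states it for $\beta>3/2$, and the published version assumes $\beta>2$. We do not consider the matrix and wave equations that are also studied there.

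The $L^1\to L^\infty$ bound $|t|^{-1}$ in dimension two was proved by Schlag \cite{Sch} when zero is regular and $\beta>3/2$. Erdo\u{g}an and Green \cite{EG} proved it for a resonance of the first kind and $\beta>2$. For $\beta>3$ the latter bound also follows from the recent endpoint estimates of Cheng, Miao and Yao \cite{CMY} for the wave operators. When zero is regular, Murata \cite{Mur} found the rate $|t|^{-1}\log^{-2}|t|$ in weighted $L^2$ spaces, and Erdo\u{g}an and Green \cite{EGw} obtained it from $L^1$ to $L^\infty$ with logarithmic weights. The one dimensional counterpart of Theorem~\ref{main} is due to Goldberg \cite{Gol1}.

The proof in \cite{Top} expands the resolvent near zero by the iterative method of Jensen and Nenciu \cite{JN}. It estimates the resulting terms separately, with cases according to the size of the arguments of the Bessel functions, and then adds up the boundary terms. It also relies on the weighted high energy bound of \cite{EGw}, and on the unweighted bound of \cite{EG}, which in turn uses \cite{Sch}. We replace all of this by two observations.
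\begin{enumerate}
\item At a resonance of the first kind, the leading part of the operator to be inverted has an exact two-term inverse, \eqref{M0inv}. Consequently the spectral density of $H$ near zero is an explicit combination of four \emph{free} densities, up to an error that gains a power of the energy uniformly in $x$ and $y$.
\item The bounds we need are controlled by a Banach algebra norm on functions of the spectral parameter. Products and inverses therefore require no further work, and one short oscillatory integral lemma gives the weighted and unweighted estimates at all energies.
\end{enumerate}

Several ingredients are borrowed. The operator $T$ below and its relation to resonances come from \cite{JN}. Comparing the free resolvent at $|x-z|$ with a function of $|x|$ alone is a device of Schlag \cite{Sch}. Wiener algebras in the spectral parameter were used for dispersive estimates in \cite{GS,Gol2,BG,EKMT}, and for the planar wave equation in \cite{Bec}. In particular, inversion on short energy intervals appears in \cite{GS,Gol2}, and the combination with van der Corput's lemma appears in \cite{EKMT}. Our high energy argument is related to those of Schlag \cite{Sch} and Moulin \cite{Mou}. For compactly supported perturbations, Christiansen and Datchev \cite{CD} showed that the resolvent expansion at a resonance of the first kind has no negative powers of $\log\lambda$, a fact also visible in \eqref{M0inv}. The passage from power weights to logarithmic weights is taken from \cite{EGw}.

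Apart from textbook material, we quote only the following results of Kato \cite{Kato} and Agmon \cite{Ag}, which hold whenever $|V(x)|\les\la x\ra^{-1-}$. The operator $H$ has no positive eigenvalues, and $P_{ac}=\mathbf 1_{(0,\infty)}(H)$. For $\sigma>1/2$, the limits
$$
R_V^\pm(\lambda^2)=\lim_{\kappa\downarrow0}(H-\lambda^2\mp i\kappa)^{-1}
$$
exist in norm from $\la x\ra^{-\sigma}L^2$ to $\la x\ra^{\sigma}L^2$, locally uniformly in $\lambda>0$. As $V$ is real, the kernels of $R_V^+$ and $R_V^-$ are complex conjugates. So Stone's formula says that for $\zeta\in C_c^\infty(0,\infty)$, the operator $e^{itH}\zeta(\sqrt{H})P_{ac}$ has the kernel
\begin{equation}\label{stone}
\cK_t\big[\zeta\, R_V^+(\lambda^2)(x,y)\big],\qquad\text{where}\quad
\cK_t[f]:=\frac2\pi\int_0^\infty e^{it\lambda^2}\lambda\,\im f(\lambda)\,d\lambda .
\end{equation}

\section{The scalar estimate}

Theorem~\ref{main} is a consequence of the following pointwise bound.

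\begin{theorem}\label{kernel}
Assume the hypotheses of Theorem~\ref{main}, and let $0\le\delta<\min(\frac12,\frac{\beta-1}{3})$. For $t\ne0$, the operator $e^{itH}P_{ac}$ has an integral kernel $K_t$ with
\begin{equation}\label{kerbound}
\Big|K_t(x,y)-\frac{i}{4\pi t}\psi(x)\psi(y)\Big|\les\frac{\la x\ra^{2\delta}\la y\ra^{2\delta}}{|t|^{1+\delta}} .
\end{equation}
\end{theorem}

The case $\delta=0$ is the unweighted dispersive estimate. To deduce Theorem~\ref{main}, let $|t|>2$ and fix an admissible $\delta>0$. If $\la x\ra\la y\ra\le|t|^{1/4}$, then the right side of \eqref{kerbound} is at most $|t|^{-1-\delta/2}$. Otherwise $\log|t|\les\log(2+|x|)\log(2+|y|)$, and we use \eqref{kerbound} with $\delta=0$. In both cases
$$
\Big|K_t(x,y)-\frac{i}{4\pi t}\psi(x)\psi(y)\Big|\les\frac{w(x)w(y)}{|t|\log^2|t|},
$$
which proves Theorem~\ref{main}. The same argument works with any positive power of the logarithms in place of the square.

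From now on $\delta$ is fixed as in Theorem~\ref{kernel}. We set $\theta=\frac12+\delta<1$ and choose $\eps$ with
$$
2\delta<\eps<1,\qquad \eps+\delta<\beta-1 .
$$
Write $V=Uv^2$, where $v=|V|^{1/2}$ and $U$ takes the values $\pm1$. Then $\la z\ra^{\eps+\delta}v\in L^2$. The pairing $\la f,h\ra=\int fh$ is \emph{bilinear}, and $f\otimes h$ denotes the operator $f\la h,\cdot\ra$. We will use the bound
\begin{equation}\label{conv}
\int_{\R^2}\la z\ra^{-2-b}|x-z|^{-a}\,dz\les\la x\ra^{-a},\qquad b>0,\quad 0\le a<2,
\end{equation}
which follows by splitting the integral at $|x-z|=\la x\ra/2$.

\subsection{The free resolvent}
The kernel of $R_0^+(\lambda^2)$ is $\Phi(\lambda|x-y|)$, where $\Phi=\frac i4H_0^{(1)}$ and $\im\Phi=\frac14J_0$. The series and the asymptotic expansion of the Hankel function \cite{AS} give, for $0\le k\le3$,
\begin{align}
\Phi(\rho)&=e^{i\rho}\omega(\rho), & |\omega^{(k)}(\rho)|&\les\rho^{-\frac12-k}\quad(\rho>0),\label{large}\\
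\Phi(\rho)&=c_0-\tfrac1{2\pi}\log\rho+E(\rho), & |E^{(k)}(\rho)|&\les\rho^{1-k}\quad(0<\rho\le2).\label{small}
\end{align}
Here $c_0$ is a constant with $\im c_0=\frac14$. The identity in \eqref{small} defines $E(\rho)$ for all $\rho>0$, and $E(0)=0$. With $g(\lambda)=c_0-\frac1{2\pi}\log\lambda$ and $G_0(x,z)=-\frac1{2\pi}\log|x-z|$, we have
\begin{equation}\label{split}
\Phi(\lambda|x-z|)=G_0(x,z)+g(\lambda)+E(\lambda|x-z|).
\end{equation}
We also write $G_0$ for the operator with kernel $G_0(x,z)$.

Let $M(\lambda)=U+vR_0^+(\lambda^2)v$. The second resolvent identity shows that $M(\lambda)$ is invertible on $L^2$ for every $\lambda>0$, with inverse $U-UvR_V^+(\lambda^2)vU$. It also gives $R_V^+=R_0^+-R_0^+vM^{-1}vR_0^+$. In terms of kernels,
\begin{equation}\label{RV}
R_V^+(\lambda^2)(x,y)=\Phi(\lambda|x-y|)+W(\lambda,x,y),\qquad W=-\la a_x,M^{-1}a_y\ra,
\end{equation}
where $a_x(\lambda,z)=v(z)\Phi(\lambda|x-z|)$. We will measure $W$, as a function of $\lambda$, in the following norm.

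\begin{defin}
Let $I\subset(0,\infty)$ be a compact interval of length $|I|>0$, and let $\eta=\min(1,|I|)$. The space $\cA(I)$ consists of the functions $f$ on $I$ for which
$$
\|f\|_I=\inf\Big\{\int_\R(1+\eta|s|)^\theta|m(s)|\,ds:\ f(\lambda)=\int_\R e^{is\lambda}m(s)\,ds\ \text{ for }\lambda\in I\Big\}
$$
is finite.
\end{defin}

The weight is even and submultiplicative, so $\cA(I)$ is a Banach algebra, being a quotient of a weighted convolution algebra. We have
$$
\|fh\|_I\le\|f\|_I\|h\|_I,\qquad \|\im f\|_I\le\|f\|_I,\qquad \sup_I|f|\le\|f\|_I .
$$

\begin{lemma}\label{lem:symbol}
Suppose that $a\in C^2(I)$ and $|a^{(k)}|\le A|I|^{-k}$ for $k=0,1,2$. Then for $r\ge0$,
$$
\|e^{ir\lambda}a(\lambda)\|_I\les A(1+\eta r)^\theta ,
$$
with a constant independent of $I$.
\end{lemma}

\begin{proof}
Extend $a$ to a $C^2$ function that is supported in an interval of length $3|I|$ and obeys the same bounds up to a constant. Then $a(\lambda)=\int e^{is\lambda}m(s)\,ds$ with $|m(s)|\les A|I|(1+|I||s|)^{-2}$. Since $\eta\le|I|$ and $\theta<1$, we get $\int(1+\eta|s|)^\theta|m(s)|\,ds\les A$. Multiplying $a$ by $e^{ir\lambda}$ translates $m$ by $r$.
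\end{proof}

The operators will act on the Banach space $X=L^2(\R^2;\cA(I))$. By the Cauchy--Schwarz inequality,
$$
\|\la a,b\ra\|_I\le\|a\|_X\|b\|_X .
$$
For the same reason, an integral operator with an $\cA(I)$-valued kernel $k$ has norm on $X$ at most
$$
\|k\|_{HS}=\Big(\iint\|k(z,z')\|_I^2\,dz\,dz'\Big)^{1/2}.
$$
Our kernels are continuous functions of the spatial variables with values in $C^2(I)\subset\cA(I)$ off the diagonal, multiplied by scalar functions. Hence they are measurable.

\medskip\noindent{\bf Remarks.}
\begin{enumerate}
\item Let $B$ be a Hilbert--Schmidt operator that does not depend on $\lambda$, and suppose that $U+B$ is invertible on $L^2$. Then $(U+B)^{-1}=U-UB(U+B)^{-1}$ is again $U$ plus a Hilbert--Schmidt operator. Hence $U+B$ is invertible on $X$, with a bound independent of $I$.
\item Evaluation at $\lambda\in I$ maps $X$ boundedly to $L^2$ and turns $M$ into $M(\lambda)$. So whenever $M$ is invertible on $X$, the formula for $W$ in \eqref{RV} holds in $\cA(I)$.
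\end{enumerate}

Put $I_\mu=[\mu/2,2\mu]$ and $N(r)=r^{-1/2}+r^\delta$. By \eqref{conv} and the decay of $v$,
\begin{equation}\label{N}
\big\|v(z)N(|x-z|)\big\|_{L^2_z}\les\la x\ra^\delta,\qquad v(z)N(|z-z'|)v(z')\in L^2(\R^4).
\end{equation}

\begin{lemma}\label{lem:free}
{\rm (a)} If $\mu>0$, $I\subset I_\mu$ and $r>0$, then $\|\Phi(\lambda r)\|_I\les\mu^{-1/2}N(r)$.

{\rm (b)} Let $0<\mu\le1$, $I=I_\mu$ and $L=1+|\log\mu|$. Then for $r>0$ and $p,q\ge0$,
\begin{gather}
\|g\|_I\les L,\qquad \|\Phi(\lambda r)\|_I\les L\,N(r),\label{lowPhi}\\
\|E(\lambda p)-E(\lambda q)\|_I\les(\mu|p-q|)^\eps(1+p+q)^\delta .\label{holder}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{large}, Lemma~\ref{lem:symbol} applies to $a(\lambda)=\omega(\lambda r)$ with $A\les(\mu r)^{-1/2}$. It gives
\begin{equation}\label{Phi}
\|\Phi(\lambda r)\|_I\les(\mu r)^{-1/2}(1+\eta r)^{\frac12+\delta}.
\end{equation}
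This proves (a), because $\eta\le1$.

In (b) we have $\eta\approx\mu$, and the bound for $g$ follows directly from Lemma~\ref{lem:symbol}. We claim that
\begin{equation}\label{Ebound}
\big\|E(\lambda r)-\tfrac1{2\pi}\log^+(\mu r)\big\|_I+\|E'(\lambda r)\|_I\les(1+r)^\delta ,\qquad r>0 .
\end{equation}
If $\mu r\le1$, then \eqref{small} and Lemma~\ref{lem:symbol} bound both terms by a constant. In this range \eqref{split} then gives $\|\Phi(\lambda r)\|_I\les L+|\log r|\les L\,N(r)$.

If $\mu r\ge1$, then \eqref{Phi} gives $\|\Phi(\lambda r)\|_I\les(\mu r)^\delta\le r^\delta$, which completes \eqref{lowPhi}. The same bound holds for $\Phi'(\lambda r)$, since $\Phi'=e^{i\rho}(i\omega+\omega')$. Now \eqref{Ebound} follows from
$$
E(\lambda r)-\frac{\log(\mu r)}{2\pi}=\Phi(\lambda r)-c_0+\frac{\log(\lambda/\mu)}{2\pi},\qquad
E'(\lambda r)=\Phi'(\lambda r)+\frac1{2\pi\lambda r}.
$$

If $\mu|p-q|\le1$, we obtain \eqref{holder} by writing the difference as $\int_q^p\lambda E'(\lambda r)\,dr$ and using $\|\lambda\|_I\les\mu$ with \eqref{Ebound}. If $\mu|p-q|\ge1$, we use the bound for the first term in \eqref{Ebound}, which is trivial at $r=0$, together with
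$$
|\log^+(\mu p)-\log^+(\mu q)|\le\log(1+\mu|p-q|)\les(\mu|p-q|)^\eps. \qedhere
$$
\end{proof}

\subsection{Resolvent expansion at a resonance of the first kind}
Let $T=U+vG_0v$. The operator $vG_0v$ is Hilbert--Schmidt and has a real symmetric kernel. The next lemma is the only place where the spectral hypothesis at zero is used.

\begin{lemma}\label{lem:zero}
The bounded solutions of $H\psi=0$ are the multiples of one real function $\psi$, which tends to $1$ at infinity. The operator $T$ is invertible on $L^2$, and $\phi=Uv\psi$ satisfies
\begin{equation}\label{phi}
\la v,\phi\ra=0,\qquad G_0v\phi=1-\psi,\qquad T\phi=v .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<a<1$. For $p,q>0$ we have $|\log(p/q)|\les(|p-q|/\min(p,q))^a$, and therefore
\begin{equation}\label{log}
\big|\log|x-z|-\log\la x\ra\big|\les\la z\ra^a\big(\la x\ra^{-a}+|x-z|^{-a}\big).
\end{equation}
Together with \eqref{conv}, this shows that if $|f(z)|\les\la z\ra^{-2-b}$ and $0<a<\min(1,b)$, then
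\begin{equation}\label{G0f}
G_0f(x)=-\frac{\log\la x\ra}{2\pi}\int f+O(\la x\ra^{-a}).
\end{equation}

Let $\psi_1$ be any bounded solution. The function $\psi_1+G_0V\psi_1$ is harmonic and grows at most logarithmically, so it equals a constant $c$. As $\psi_1$ is bounded, \eqref{G0f} forces $\int V\psi_1=0$, and then $\psi_1\to c$ at infinity.

Suppose that $c=0$, so that $\psi_1=-G_0V\psi_1$. By \eqref{G0f}, a bound $\psi_1=O(\la x\ra^{-b})$ with $b\ge0$ implies $\psi_1=O(\la x\ra^{-a})$ for all $a<\min(1,b+2\beta-2)$. Iterating, we reach every $a<1$. Then $\psi_1\in L^p$ for all $2<p\le\infty$. Since there is no p-wave resonance and no eigenfunction at zero, $\psi_1=0$.

Thus a bounded solution is determined by its limit at infinity, and an s-wave resonance has a nonzero limit. Normalizing this limit to $1$ gives $\psi$, which is real by uniqueness. Since $v\phi=V\psi$, the first two identities in \eqref{phi} have just been proved. They give $T\phi=v\psi+v(1-\psi)=v$.

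Finally, suppose that $Tf=0$ with $f\in L^2$. Then $\la v,f\ra=\la T\phi,f\ra=\la\phi,Tf\ra=0$. Put $\psi_1=-G_0vf$. The cancellation $\la v,f\ra=0$, \eqref{log} with $a=\eps$, the Cauchy--Schwarz inequality and \eqref{conv} give $|\psi_1(x)|\les\la x\ra^{-\eps}$. The equation $Tf=0$ says that $f=Uv\psi_1$, and so $\Delta\psi_1=vf=V\psi_1$. Hence $\psi_1$ is a bounded solution with limit zero. It follows that $\psi_1=0$ and $f=0$. By the Fredholm alternative, $T$ is invertible.
\end{proof}

Set $u=\psi-1\in L^\infty$. The following proposition identifies the spectral density near zero.

\begin{prop}\label{prop:low}
We can write $W=W_0+W_1$, where
\begin{equation}\label{W0}
\im W_0=\tfrac14\big[u(y)J_0(\lambda|x|)+u(x)J_0(\lambda|y|)+u(x)u(y)\big],
\end{equation}
and where, for some $\mu_0\in(0,1)$ and all $0<\mu\le\mu_0$,
$$
\|W_1(\cdot,x,y)\|_{I_\mu}\les\mu^\eps|\log\mu|^4\la x\ra^\delta\la y\ra^\delta .
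$$
\end{prop}

\begin{proof}
Guided by \eqref{split}, we approximate $M$ and $a_x$ by
$$
M_0=T+g\,v\otimes v,\qquad b_x=\ell_x+h_xv,
$$
where $\ell_x(z)=v(z)G_0(x,z)$ and $h_x(\lambda)=g(\lambda)+E(\lambda|x|)$. Since $T^{-1}v=\phi$ and $\la v,\phi\ra=0$, multiplying out shows that
\begin{equation}\label{M0inv}
M_0^{-1}=T^{-1}-g\,\phi\otimes\phi .
\end{equation}
This is the Sherman--Morrison formula, whose denominator $1+g\la v,T^{-1}v\ra$ equals $1$ here.

Define $W_0=-\la b_x,M_0^{-1}b_y\ra$. By \eqref{phi}, $\la\phi,b_x\ra=\la\phi,\ell_x\ra=-u(x)$. Hence
$$
W_0=-\la\ell_x,T^{-1}\ell_y\ra+u(y)h_x+u(x)h_y+u(x)u(y)g .
$$
The first term is real, $\im h_x=\frac14J_0(\lambda|x|)$, and $\im g=\frac14$. This proves \eqref{W0}.

To estimate $W_1=W-W_0$, take $I=I_\mu$ and $L=1+|\log\mu|$. By \eqref{split}, the kernel of $M-M_0$ is $v(z)E(\lambda|z-z'|)v(z')$, and
$$
a_x-b_x=v(z)\big[E(\lambda|x-z|)-E(\lambda|x|)\big].
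$$
We apply \eqref{holder}, noting that $E(0)=0$, that $\big||x-z|-|x|\big|\le|z|$, and that $\la z\ra^{\eps+\delta}v\in L^2$. This gives
$$
\|M-M_0\|_{HS}\les\mu^\eps,\qquad\|a_x-b_x\|_X\les\mu^\eps\la x\ra^\delta .
$$
By \eqref{lowPhi} and \eqref{N}, $\|a_x\|_X\les L\la x\ra^\delta$, and so $b_x$ obeys the same bound. By \eqref{M0inv} and Remark~1, $\|M_0^{-1}\|_{X\to X}\les L$. For small $\mu$ the Neumann series therefore converges, and
$$
\|M^{-1}\|_{X\to X}\les L,\qquad\|M^{-1}-M_0^{-1}\|_{X\to X}\les\mu^\eps L^2 .
$$
The bound for $W_1$ now follows from
$$
-W_1=\la a_x-b_x,M^{-1}a_y\ra+\la b_x,(M^{-1}-M_0^{-1})a_y\ra+\la b_x,M_0^{-1}(a_y-b_y)\ra. \qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{kernel}}
Away from zero the same argument applies, with $U$ or $M(\lambda_0)$ in the role of $M_0$.

\begin{prop}\label{prop:high}
{\rm (a)} There is $\mu_1>1$ such that for all $\mu\ge\mu_1$,
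$$
\|W(\cdot,x,y)\|_{I_\mu}\les\mu^{-1}\la x\ra^\delta\la y\ra^\delta .
$$

{\rm (b)} Each $\lambda_0>0$ is the center of an interval $I$ for which
$$
\|W(\cdot,x,y)\|_I\le C(\lambda_0)\la x\ra^\delta\la y\ra^\delta .
$$
\end{prop}

\begin{proof}
For $I\subset I_\mu$, Lemma~\ref{lem:free}(a) and \eqref{N} give
$$
\|a_x\|_X\les\mu^{-1/2}\la x\ra^\delta,\qquad\|M-U\|_{HS}\les\mu^{-1/2}.
$$
So for large $\mu$ the Neumann series gives $\|M^{-1}\|_{X\to X}\le2$, which proves (a).

For (b), take $\mu=\lambda_0$ and let $I$ shrink to its center $\lambda_0$. For each fixed $r>0$, Lemma~\ref{lem:symbol} gives
$$
\|\Phi(\lambda r)-\Phi(\lambda_0r)\|_I\le C(r,\lambda_0)|I|\to0 .
$$
By Lemma~\ref{lem:free}(a), the left side is also at most $C(\lambda_0)N(r)$. Dominated convergence and \eqref{N} imply that $\|M-M(\lambda_0)\|_{HS}\to0$. By Remark~1, the norm of $M(\lambda_0)^{-1}$ on $X$ is bounded independently of $I$. Hence $M$ is invertible on $X$ once $I$ is short enough, and (b) follows.
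\end{proof}

The next lemma converts these bounds into time decay.

\begin{lemma}\label{lem:osc}
Let $I\subset(0,b]$. Let $\zeta$ be a smooth real function supported in $I$, with $|\zeta^{(k)}|\les|I|^{-k}$ for $k=0,1,2$. Then for $t\ne0$,
$$
\big|\cK_t[\zeta f]\big|\les|t|^{-1-\delta}\,b^{1-\theta}\eta^{-\theta}\,\|f\|_I .
$$
\end{lemma}

\begin{proof}
The integral of $e^{it\lambda^2+is\lambda}$ over any interval is $O(|t|^{-1/2})$. Integration by parts then gives van der Corput's bound
$$
\Big|\int e^{it\lambda^2+is\lambda}a(\lambda)\,d\lambda\Big|\les|t|^{-1/2}\|a'\|_{L^1},\qquad a\in C_c^1(\R).
$$
We apply it to both expressions for
$$
Z(s):=\int e^{it\lambda^2+is\lambda}\lambda\zeta(\lambda)\,d\lambda=\frac i{2t}\int e^{it\lambda^2+is\lambda}\big(is\zeta(\lambda)+\zeta'(\lambda)\big)\,d\lambda .
$$
The first gives $|Z(s)|\les|t|^{-1/2}b$. The second gives $|Z(s)|\les|t|^{-3/2}\eta^{-1}(1+\eta|s|)$. Taking the geometric mean with exponents $1-\theta$ and $\theta$, we obtain
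$$
|Z(s)|\les|t|^{-1-\delta}\,b^{1-\theta}\eta^{-\theta}(1+\eta|s|)^\theta .
$$
If $\im f=\int e^{is\lambda}m(s)\,ds$ on $I$, then $\cK_t[\zeta f]=\frac2\pi\int Z(s)m(s)\,ds$. The lemma follows by taking the infimum over $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kernel}]
Let $\chi$ be a smooth real function that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. For $\mu\in2^{\mathbb Z}$ and $\lambda>0$, put $\zeta_\mu(\lambda)=\chi(\lambda/\mu)-\chi(2\lambda/\mu)$. These functions are supported in $I_\mu$ and sum to $1$. We may assume that $\mu_0$ and $\mu_1$ are powers of $2$. By \eqref{stone}, \eqref{RV} and the spectral theorem, $e^{itH}P_{ac}-e^{-it\Delta}$ is the strong limit, as $n\to\infty$, of the operators with kernels
\begin{equation}\label{sum}
\sum_{2^{-n}\le\mu\le2^n}\cK_t[\zeta_\mu W].
\end{equation}

Write $D=|t|^{-1-\delta}\la x\ra^\delta\la y\ra^\delta$. For $I=I_\mu$ and $b=2\mu$, the factor $b^{1-\theta}\eta^{-\theta}$ in Lemma~\ref{lem:osc} is comparable to $\mu^{-2\delta}$ when $\mu\le1$, and to $\mu^{\frac12-\delta}$ when $\mu\ge1$. Propositions~\ref{prop:low} and \ref{prop:high}(a) therefore give
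\begin{align*}
\sum_{\mu\le\mu_0}\big|\cK_t[\zeta_\mu W_1]\big|&\les D\sum_{\mu\le\mu_0}\mu^{\eps-2\delta}|\log\mu|^4\les D,\\
\sum_{\mu\ge\mu_1}\big|\cK_t[\zeta_\mu W]\big|&\les D\sum_{\mu\ge\mu_1}\mu^{-\frac12-\delta}\les D .
\end{align*}
By compactness, $\sum_{\mu_0<\mu<\mu_1}\zeta_\mu$ is a finite sum of smooth functions, each supported in one of the intervals of Proposition~\ref{prop:high}(b). So these energies also contribute $O(D)$.

It remains to sum the contributions of $W_0$, using $\sum_{\mu\le\mu_0}\zeta_\mu=\chi(\lambda/\mu_0)$. Let $\varphi$ be the Schwartz function whose Fourier transform is $\chi(|\xi|/\mu_0)$, so that $\int\varphi=1$. Fourier inversion in polar coordinates gives
$$
\frac1{2\pi}\int_0^\infty e^{it\lambda^2}\lambda\,\chi(\lambda/\mu_0)J_0(\lambda|x|)\,d\lambda=(k_t*\varphi)(x)=:\tilde k_t(x).
$$
By \eqref{W0} and the bounds above, the kernels \eqref{sum} converge pointwise and are bounded locally uniformly in $(x,y)$. Hence their limit is the kernel of the strong limit, and
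$$
K_t(x,y)=k_t(x-y)+u(y)\tilde k_t(x)+u(x)\tilde k_t(y)+u(x)u(y)\tilde k_t(0)+O(D).
$$
Averaging \eqref{free} against $\varphi$ shows that $|\tilde k_t(x)-\frac i{4\pi t}|\les|t|^{-1-\delta}\la x\ra^{2\delta}$. Since $u$ is bounded, we may replace each of the four free kernels by $\frac{i}{4\pi t}$, at the cost of an error $O(|t|^{-1-\delta}\la x\ra^{2\delta}\la y\ra^{2\delta})$. Finally,
$$
1+u(y)+u(x)+u(x)u(y)=\psi(x)\psi(y),
$$
and \eqref{kerbound} follows.
\end{proof}

\end{document}
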